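\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\conv}{^{\smallsmile}}
\newcommand{\cp}{\mathbin{;}}
\newcommand{\id}{1'}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\Dd}{\mathfrak D}
\newcommand{\Ee}{\mathfrak E}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Gg}{\mathfrak G}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Rel}{\mathfrak{Re}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\V}{\mathsf V}
\newcommand{\K}{\mathsf K}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Sub}{\mathbf S}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\hh}{\mathrel{h}}
\newcommand{\et}{\mathrel{\eta}}
\newcommand{\lk}{\mathrel{\lambda}}
\newcommand{\al}{\mathrel{\alpha}}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
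\newcommand{\bt}{\mathbf t}
\newcommand{\bl}{\mathbf l}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bo}{\mathbf o}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{prb}{Problem}[section]

\begin{document}

\title{Iterated completions of representable relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the variety generated by the completions of representable
relation algebras is not closed under completions. Repeating the passage to
completions gives a strictly increasing infinite chain of canonical varieties,
and even the join of this chain is not closed under completions. No member of
the chain is finitely axiomatizable over the next one, and continuum many
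varieties lie between the two. Membership of finite algebras is undecidable for
every variety between the representable algebras and their closure under
completions. We use a description of the simple algebras generated by dense
extensions in any ordered discriminator variety, and a construction that raises
by exactly one the number of completions needed to reach a finite simple
relation algebra. We also show that the variety $\RA_5$ is not closed under
completions.
\end{abstract}

\section{Introduction}

The completion of a relation algebra is obtained by adjoining the missing
suprema and extending the operations to them. J. D. Monk \cite{monk} proved that
the variety $\RA$ of relation algebras is closed under this construction, and
I. Hodkinson \cite{hod97} proved that the variety $\RRA$ of representable ones is
not. The completions of representable algebras therefore generate a larger
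variety $\Var(\RRA^c)$. Its study was proposed by R. Maddux \cite{maddux}, who
found in it all finite Monk algebras with at least six colours. H. Andr\'eka and
I. N\'emeti \cite{an} showed that its simple persistently finite members are
representable, and deduced that continuum many varieties separate it from $\RA$.
Hodkinson \cite{hod20} then showed that it is not finitely axiomatizable. He
proved the same for every class that contains $\RRA$ and satisfies those
equations of $\RRA$ that are preserved by completions.

In this paper, we show that taking completions keeps creating new algebras. Let
\[ \V_0=\RRA,\qquad \V_{n+1}=\Var(\V_n^c). \]
First we remove the finiteness hypotheses from the main theorem of \cite{an}: in
an ordered discriminator variety, every simple algebra generated by dense
extensions embeds into a simple dense extension (Theorem \ref{discr}). Next, to
each finite simple relation algebra $\Bb$ we assign a finite algebra $\Ff(\Bb)$
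that is in $\V_{n+1}$ exactly when $\Bb$ is in $\V_n$ (Theorem \ref{shift}). It
follows that the chain $\V_0\subseteq\V_1\subseteq\dots$ is strictly increasing.
In fact $\V_n$ is not finitely axiomatizable over $\V_{n+1}$, and there are
continuum many varieties between them (Theorem \ref{main}). The join of the chain
is still not closed under completions (Theorem \ref{omega}). We also strengthen
the theorem of \cite{hod20}, for all the classes it covers, from non-finite
axiomatizability to undecidability of the finite members (Theorem \ref{undec}).
The construction $\Ff$ answers \cite[Problem 4.1]{an} in the negative, and it
shows that $\RA_5$ is not closed under completions (Theorem \ref{five}). The
latter was proved for $\RA_n$, $n\ge6$, by R. Hirsch and Hodkinson \cite{hh02},
who left the case $n=5$ open.

Several of our methods have predecessors. The use of persistent finiteness, and
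the way the discriminator is used to approximate an element from below, come from
\cite{an}. Splitting atoms infinitely often so that a finite algebra appears only
in the completion is the method of \cite{hod97}, called ``blow up and blur'' in
\cite{ans}. Undecidability of representability is due to Hirsch and Hodkinson
\cite{hh01}, and partial groups were used for related problems by Hirsch and
M. Jackson \cite{hj}.

Section \ref{discr-sec} is about discriminator varieties in general. Section
\ref{corner-sec} contains the construction $\Ff$, and section \ref{group-sec}
contains the undecidability theorem. In section \ref{compl-sec} we apply these
results to the varieties $\V_n$. We do not determine the ordinal at which the
chain, continued transfinitely, comes to a stop.

\section{Dense extensions in discriminator varieties}\label{discr-sec}

Let $\V$ be a discriminator variety. Thus there is a term $g$ such that the simple
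members of $\V$ are exactly the nontrivial members in which
\[ g(x,y,u,v)=u\ \mbox{ if }x=y,\qquad g(x,y,u,v)=v\ \mbox{ if }x\ne y, \]
and every member of $\V$ is a subdirect product of simple ones. If $\V$ is
generated by a class of simple algebras, then each simple member of $\V$ embeds
into an ultraproduct of algebras from this class. For these facts see
\cite[section 1]{ajn}. We call $\V$ \emph{ordered} if a fixed finite set of
equations defines a partial order $\le$ on each of its members.

We use the notion of density from \cite{an}. A subalgebra $\Dd$ of $\Ee$ is
\emph{dense} if every $b\in E$ is above some element of $D$, and whenever $d\in D$
and $d<b\in E$ there is $d'\in D$ with $d<d'\le b$. For $\K\subseteq\V$, let $\K^d$
be the class of members of $\V$ that have a dense subalgebra in $\K$. We write
$\Sub\K$ for the class of algebras embeddable into members of $\K$.

\begin{thm}\label{discr}
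Assume that $\V$ is an ordered discriminator variety, of any similarity type, and
that $\K$ is a subvariety of $\V$. Then every simple member of $\Var(\K^d)$ embeds
into a simple member of $\K^d$. Consequently, $\Var(\K^d)=\Sub\K^d$.
\end{thm}

\pf Let $\Aa\in\Var(\K^d)$ be simple. Add a unary predicate $D$ to the language.
Let $\Sigma$ be the first-order theory saying that the algebra is in $\V$, that
$g$ is the discriminator, and that $D$ is a dense subalgebra belonging to $\K$. We
show that $\Sigma$ is consistent with the diagram of $\Aa$. Fix a finite part of
$\Sigma$, and a conjunction $\varphi(\bar x)$ of equations and at least one
inequation that is satisfiable in $\Aa$. Let $L$ be a finite language containing
the operation symbols that occur in these, in $g$, and in the definition of $\le$.

When $g$ is the discriminator, we have
\begin{align*}
p=q\wedge r\ne s\quad&\mbox{iff}\quad g(p,q,r,s)\ne s,\\
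p\ne q\wedge r\ne s\quad&\mbox{iff}\quad g(p,q,s,r)\ne s.
\end{align*}
So $\varphi$ is equivalent in such algebras to one inequation
$r(\bar x)\ne s(\bar x)$. The equation $r=s$ fails in $\Aa$. Hence it fails at some
tuple $\bar e$ in some $\Ee\in\V$ that has a dense subalgebra $\Dd\in\K$. Write
$\Ee$ as a subdirect product of simple algebras $\Cc_i$, $i\in I$. For a
quantifier-free formula $\psi$ with parameters in $E$, let $[\psi]$ be the set of
coordinates at which it is true. Let $(\Ee_0,D_0)$ be a countable elementary
substructure of the $L$-reduct of $(\Ee,D)$ that contains $\bar e$, and let
$(d_k,b_k)$, $k<\omega$, list $D_0\times E_0$.

We define nonempty sets $J_0\supseteq J_1\supseteq\dots$, each of the form
$[p\ne q]$ with $p,q\in E_0$. Let $J_0=[r(\bar e)\ne s(\bar e)]$. Given $J_k$, the
equivalences above provide $p,q\in E_0$ with $J_k\cap[d_k<b_k]=[p\ne q]$. If this
set is empty, let $J_{k+1}=J_k$. Otherwise $b=g(p,q,d_k,b_k)$ agrees with $b_k$ on
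this set and with $d_k$ off it, so $d_k<b$. Choose $d'\in D_0$ with
$d_k<d'\le b$, and let $J_{k+1}=[d_k\ne d']$. Then
\[ \emptyset\ne J_{k+1}\subseteq J_k\cap[d_k<d'\le b_k]. \]

Take an ultrafilter containing every $J_k$, and consider the images of $\Ee_0$ and
$D_0$ in the corresponding ultraproduct of the $\Cc_i$. They satisfy the
$L$-equations of $\V$ and $\K$, respectively. In the image of $\Ee_0$, the term $g$
is the discriminator and $\varphi(\bar e)$ holds. The first clause of density passes
to homomorphic images. For the second, assume that $d_k<b_k$ in the ultraproduct.
Then $J_k\cap[d_k<b_k]$ is nonempty, so the element $d'$ chosen at step $k$
satisfies $d_k<d'\le b_k$ there. The first assertion now follows by compactness. The
second follows by subdirect decomposition, since $\K^d$ is closed under direct
products. \qed

An algebra is \emph{persistently finite} if it is finite and all its simple
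extensions in $\V$ are finite. A finite algebra has no proper dense subalgebra, as
one sees by taking a maximal element of $D$ below a given element. So Theorem
\ref{discr} contains \cite[Theorem 2.1]{an}, which says that a simple persistently
finite member of $\Var(\K^d)$ belongs to $\Var\K$.

\section{Relation algebras with persistently finite corners}\label{corner-sec}

For the basic theory of relation algebras see \cite{givant,hh02}. Composition binds
more tightly than meet. We write $0'=-\id$ and $\dom r=\id\cdot r\cp r\conv$, and
$\Rel(\Omega)$ is the algebra of all binary relations on $\Omega$. We will use the
modular laws
\[ r\cp s\cdot t\le r\cp(s\cdot r\conv\cp t),\qquad
   r\cp s\cdot t\le (r\cdot t\cp s\conv)\cp s, \]
and the rotation law: $r_0\conv\cp r_1\cdot s_0\cp s_1\conv\ne0$ iff
$r_0\cp s_0\cdot r_1\cp s_1\ne0$.

$\RA$ is an ordered discriminator variety. Density in it has its usual meaning, and
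$\Sub\K^d=\Sub\K^c$, where $\K^c$ is the class of completions of members of $\K$
\cite[Lemmas 4.1, 4.2]{an}. So Theorem \ref{discr} gives the following.
\begin{equation}\label{crit}
\parbox{.85\textwidth}{A simple relation algebra is in $\V_{n+1}$ iff it embeds into
a simple relation algebra that has a dense subalgebra in $\V_n$.}
\end{equation}

\begin{lem}\label{transfer}
Let $\Phi$ assign to each simple relation algebra a Boolean algebra with completely
additive operators, of the same similarity type. Assume that an embedding
$\Aa\to\Aa'$ induces an embedding $\Phi(\Aa)\to\Phi(\Aa')$, which is dense if the
former is. Assume also that $\Phi(\Rel(\Omega))\in\RRA$ for all nonempty $\Omega$.
Then $\Aa\in\V_n$ implies $\Phi(\Aa)\in\V_n$.
\end{lem}

\pf A simple representable algebra embeds into some $\Rel(\Omega)$, which settles
$n=0$. If $\Aa\in\V_{n+1}$, take $\Aa\subseteq\Ee$ and a dense $\Dd\in\V_n$ as in
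\eqref{crit}. By induction $\Phi(\Dd)\in\V_n$. The algebra $\Phi(\Ee)$ is a
completely additive dense extension of $\Phi(\Dd)$, so it embeds into
$\Phi(\Dd)^c$. \qed

If $\Cc$ is a simple relation algebra and $0\ne e\le\id$, then the \emph{corner}
$\Cc[e]$ is the relativization of $\Cc$ to $e\cp1\cp e$. It is a simple relation
algebra with identity $e$.

\begin{lem}\label{corner}
Let $\Cc$ be a simple relation algebra and $0\ne e\le\id$.
\begin{description}
\item[(i)] Let $\Aa$ be a subalgebra of $\Cc[e]$, and let $\Aa^\sharp$ be the
subalgebra of $\Cc$ generated by $A$. Then $\Aa^\sharp[e]=\Aa$, and $\Aa\in\V_n$
implies $\Aa^\sharp\in\V_n$.
\item[(ii)] If $\Cc\in\V_n$, then $\Cc[e]\in\V_n$.
\end{description}
\end{lem}

\pf (i) We may assume that $e'=\id-e$ is nonzero. The minimal subalgebra $\Mm$ of
$\Cc[e']$ is integral, and is representable on at most three points. Consider the sums
\[ a+p\cp1\cp e'+e'\cp1\cp q+m\qquad(a,p,q\in A,\ \ p,q\le e,\ \ m\in M). \]
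They multiply like $2\times2$ matrices, by the following rules and their converses:
$a\cp p\cp1\cp e'=\dom(a\cp p)\cp1\cp e'$; next,
$(p\cp1\cp e')\cp(e'\cp1\cp q)=p\cp(e\cp1\cp e)\cp q$; next,
$(p\cp1\cp e')\cp m=p\cp1\cp e'$ if $m\ne0$; finally,
$(e'\cp1\cp q)\cp(p\cp1\cp e')$ is $e'\cp1\cp e'$ if $p\cdot q\ne0$, and is $0$
otherwise. So these sums form $\Aa^\sharp$, and its structure depends only on $\Aa$
and $\Mm$. For fixed $\Mm$, the same rules define an algebra $\Phi(\Aa)$ for every
simple $\Aa$. The algebra $\Phi(\Rel(\Omega))$ is represented on the disjoint union of
$\Omega$ and a base for $\Mm$, and Lemma \ref{transfer} applies.

(ii) This is clear for $n=0$. Let $\Cc\in\V_{n+1}$, and take $\Ee$ and $\Dd$ as in
\eqref{crit}. For nonzero $d\in D$ with $d\le e$, form $\Dd[d]^\sharp$ inside
$\Ee[e]$. These algebras are in $\V_n$, by induction and (i). They form a directed
family whose union contains every element of $D$ below $e\cp1\cp e$. So the union is
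a dense subalgebra of $\Ee[e]$ that is in $\V_n$. \qed

We will build algebras from classes of labelled structures, called \emph{diagrams}.
All their data sit on points and pairs of points, and all their rules concern at
most three points. The \emph{type} of a pair $(p,q)$, where $p=q$ is allowed, is the
isomorphism type of the diagram on $\{p,q\}$ with $p$ and $q$ marked. The types form
an atom structure. The identity types are those of the pairs $(p,p)$, conversion
reverses pairs, and the consistent triples are the types of $(p,q),(q,r),(p,r)$ in
diagrams. To represent the complex algebra, we will find a nonempty class of nonempty
diagrams, called \emph{models}, that is closed under unions of chains and has the
following property.
\begin{description}
\item[(E)] Let $p,q$ be points of a model $M$, and let $\Delta$ be a diagram on
$p,q$ and a further point $r$ that agrees with $M$ on $\{p,q\}$. Then some model
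extending $M$ has a point that is related to $p,q$ as $r$ is in $\Delta$.
\end{description}
Repeated extension then gives a model that meets all such requirements within itself.
In our examples any two identity types are joined by a type, so every type occurs in
this model. Sending a set of types to the set of pairs that have these types is then
a representation.

\begin{Def}\label{diagram}\rm
Let $\Bb$ be a simple atomic relation algebra and $I$ a set. The points of a
\emph{diagram over $\Bb$} are divided into sorts $U$, $S$, $X_i$ $(i\in I)$, $T_0$,
$T_1$ and $Z_m$ $(m<\omega)$. Put $X=\bigcup X_i$, $T=T_0\cup T_1$, $Z=\bigcup Z_m$
and $Y=T\cup Z$. The letters $s,x,y,z,t,t_i$ range over $S,X,Y,Z,T,T_i$. The points
of $U\cup S\cup X$ are \emph{anchored}. A diagram carries the following data.
\begin{itemize}
\item Relations $\varepsilon\subseteq X\times S$, $h\subseteq Y\times S$,
$\delta\subseteq X\times Y$, $\lambda\subseteq T\times Z$, a symmetric irreflexive
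relation $\alpha$ on $S$, and a relation $\eta\subseteq Z\times S$ that contains
$h\cap(Z\times S)$. Pairs in $\lambda$ are called \emph{linked}.
\item A \emph{level} $\ell(x,t)\le\omega$ for each $(x,t)\in\delta$, a \emph{rank}
$\rho(t_0,t_1)\le\omega$ for all $t_0,t_1$, and a set $o(x,z)\subseteq\{0,1\}$ for
all $x,z$. The pair $(x,z)$ is \emph{full} if $o(x,z)=\{0,1\}$.
\item A \emph{content} $c(p,q)$, which is an atom of $\Bb$, for each pair of anchored
points and each pair in $\delta$.
\end{itemize}
Two pairs are \emph{tied} in the following three cases.
\begin{description}
\item[(T1)] $(x,s)$ and $(x,y)$, if $x\eps s$ and $y\hh s$.
\item[(T2)] $(x,t)$ and $(x,z)$, if $(x,t)\in\delta$, $t\lk z$ and $(x,z)$ is full.
\item[(T3)] $(x,t_0)$ and $(x,t_1)$, if both are in $\delta$ and both have level
greater than $\rho(t_0,t_1)$.
\end{description}
The rules are these.
\begin{description}
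\item[(R1)] If $x\eps s$, $x\eps s'$ and $s\ne s'$, then $s\al s'$.
\item[(R2)] If $y\hh s$ and $y\hh s'$, then not $s\al s'$.
\item[(R3)] If $t_i\lk z$, $z\in Z_m$ and $\ell(x,t_i)>m$, then $i\in o(x,z)$.
\item[(R4)] If $t_0\lk z$, $t_1\lk z$ and $z\in Z_m$, then $\rho(t_0,t_1)\le m$.
\item[(R5)] If $x\eps s$ and $(x,z)$ is full, then $z\et s$.
\item[(R6)] If $t\lk z$, $t\hh s$ and $z\et s$, then $z\hh s$.
\item[(R7)] Tied pairs both have contents, and these are equal.
\item[(R8)] For anchored $p,q,r$ we have $c(p,p)\le\id$, $c(q,p)=c(p,q)\conv$ and
$c(p,r)\le c(p,q)\cp c(q,r)$. Distinct $p,q\in U$ have $c(p,q)\le0'$. If
$(x,y)\in\delta$, then $\dom c(x,y)=c(x,x)$.
\end{description}
\end{Def}

We call levels, ranks and the indices $m$ of the sorts $Z_m$ \emph{parameters}.

\begin{Def}\label{F}\rm
Let $I$ be the set of atoms of $\Bb$. A pair $(x,t)\in\delta$ with $x\in X_a$ is
\emph{active} if it has level $\omega$ and content $a$. A pair is \emph{exceptional}
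if it has rank $\omega$, or has level $\omega$ without being active. We apply these
words also to types and to their converses. A type is \emph{reduced} if it is not
exceptional and all its finite parameters are $0$. Let $\Ff(\Bb)$ be the complex
algebra of the substructure formed by the reduced types, and let $u$ be the set of
identity types of sort $U$.
\end{Def}

If $\Bb$ is finite, then so is $\Ff(\Bb)$, and it can be computed from $\Bb$. In this
case contents identify $\Ff(\Bb)[u]$ with $\Bb$. Any two identity types are joined by
a type, which can be taken reduced if they are. So $\Ff(\Bb)$ is simple whenever it is
a relation algebra.

\begin{thm}\label{shift}
Let $\Bb$ be a simple atomic relation algebra and $n<\omega$.
\begin{description}
\item[(i)] If $\Bb\in\V_n$, then $\Ff(\Bb)$ embeds into the completion of an atomic
member of $\V_n$.
\item[(ii)] If $\Bb$ is finite and $\Ff(\Bb)$ is a subalgebra of a simple relation
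algebra $\Ee$, then $\Ee[u]$ is finite.
\item[(iii)] If $\Bb$ is finite, then $\Ff(\Bb)\in\V_{n+1}$ if and only if
$\Bb\in\V_n$.
\end{description}
\end{thm}

The idea is as follows. Each pair in $\delta$ points at an element of $S$, its slot.
Two active pairs $(x,t_0)$ and $(x,t_1)$ have the same slot unless $(t_0,t_1)$ has rank
$\omega$. Pairs of rank $\omega$ are present in a representation, but we will arrange
that their type is only a limit of atoms. It then disappears in the completion, and
this prevents the atoms of $\Bb$ from being split indefinitely. We need two lemmas.

\begin{lem}\label{rep}
For any $I$ and any nonempty $\Omega$, the complex algebra of all types over
$\Rel(\Omega)$ is representable.
\end{lem}

\pf Contents now amount to giving a \emph{place} in $\Omega$ to each anchored point and
to each pair in $\delta$. A \emph{slot} of $(x,y)$ is a point $s$ with $x\eps s$ and
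$y\hh s$. By (R1) and (R2), a pair has at most one slot. By (R5) and (R6), in case (T2)
a slot of $(x,t)$ is a slot of $(x,z)$. Call a diagram a \emph{model} if every place is
taken by a point of $U$, every pair in $\delta$ has a slot, and pairs tied by (T3) have
the same slot. In a model, (R7) says just that $\delta$ consists of the pairs that have
slots, and that each of them has the place of its slot. The diagram with $U=\Omega$ and
no other points is a model.

We prove (E). Let $M,p,q,r,\Delta$ be as there. If $r\in U$, or if $r$ is in $\Delta$ a
slot of a pair formed by $p$ and $q$, then $M$ already has a suitable point. Otherwise,
add $r$ to $M$, related to $p,q$ as in $\Delta$.

For each pair $(x,y)\in\delta$ of $\Delta$ that contains $r$, choose a point $s(x,y)$ and
make it a slot of this pair, as follows. If $(x,y)$ is tied in $\Delta$ to a pair
$(x,s)$, choose $s$. If it is tied to a pair $(x,y')$ of $M$, choose the slot of $(x,y')$.
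In the other cases add an \emph{auxiliary} point of sort $S$ at the prescribed place. Two
pairs get the same auxiliary point exactly when they are tied, in which case $r\in X$.

Call a pair of distinct points \emph{free} if it lies neither in $M$ nor in $\Delta$. No
further pair is put in $\varepsilon$. No free pair is linked, and free pairs that need a
level get level $0$. On free pairs, give $\alpha$ and $o$ the least values allowed by (R1)
and (R3), and give $\rho$ the greatest value allowed by (R4). Suppose that a free pair
$(x,z)$ has become full. Then $r\in\{x,z\}$, and $p,q$ are points $t_0,t_1$ linked to $z$.
By (R4), the pairs $(x,t_0)$ and $(x,t_1)$ are tied, so they have the same slot $s$. We put
$z\hh s$. No further pair is put in $h$. On free pairs, let $\eta$ be least subject to (R5)
and to containing $h$. Finally, a free pair is in $\delta$ iff it has a slot.

A triple without free pairs lies in $M$ or in $\Delta$. In (R1), (R3), (R4) and (R5), if a
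premise concerns a free pair, then so does the conclusion. Hence these four rules hold. No
pair of $M$ gets a new slot, since an auxiliary point has $r$ as its only
$\varepsilon$-neighbour or as its only $h$-neighbour.

Two pairs tied by (T3) have positive levels, so they are not free. They have the same slot
by construction, unless the pair $(t_0,t_1)$ is free. In that case $r\in T$, and the rank of
$(t_0,t_1)$ is the index of some $z\in\{p,q\}$ linked to both points. Then $(x,z)$ is full
by (R3), and both slots will equal the slot of $(x,z)$ once (R2) and (R6) are known. So it
remains to check (R2) and (R6), and that the pairs of $\Delta$ containing $r$ have no
unintended slots.

\emph{Case 1: $r\in S$.} There are no auxiliary points. As $r$ is not a slot in $\Delta$,
it has no $h$-neighbour or no $\varepsilon$-neighbour. In the first case it occurs in no
violation of (R2) or (R6). In the second case no free pair is in $\alpha$, $\eta$ or $h$.

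\emph{Case 2: some free pair is full.} If $r\in X$, then its only $\varepsilon$-neighbour is
the single auxiliary point. This point has no $\alpha$-neighbour, and each of its
$\eta$-neighbours is an $h$-neighbour. If $r\in Z$, then each $h$-neighbour of $r$ is one of
$t_0$, which gives (R2). If moreover $t_i\hh s$ and $r\et s$, then $s$ is the slot of
$(x,t_i)$ for some $x$ with $(x,r)$ full, and so $r\hh s$.

\emph{Case 3: $r\in X$ and no free pair is full.} By the choice of slots, a point
$y\in\{p,q\}$ is $h$-related to exactly one $\varepsilon$-neighbour of $r$ if
$(r,y)\in\delta$ in $\Delta$, and to none otherwise. The $h$-neighbours of an auxiliary point
are among $p,q$, and its $\alpha$-neighbours are $\varepsilon$-neighbours of $r$. This gives
(R2). In a violation of (R6), $s$ is auxiliary, $t\in\{p,q\}$, and $(r,z)$ is full. But then
$z\in\{p,q\}$, the pairs $(r,t)$ and $(r,z)$ are tied, and $z\hh s$ after all.

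\emph{Case 4: $r\in Y$ and no free pair is full.} The $h$-neighbours of $r$ are those in
$\Delta$ and the points $s(x,r)$. By the choice of slots, for $x\in\{p,q\}$ the only one of
them that can be an $\varepsilon$-neighbour of $x$ is $s(x,r)$. If there are two of them, not
both in $\Delta$, then one is an auxiliary point $s(x,r)$. Its $\alpha$-neighbours are
$\varepsilon$-neighbours of $x$, so (R2) holds. A violation $t,z,s$ of (R6) contains $r$ and
has $s\notin\Delta$. If $r=t$, then $\{p,q\}=\{x,z\}$ and $s=s(x,t)$. If $(x,z)$ is full, then
$s$ is its slot, and otherwise $s$ is auxiliary and $z\et s$ fails. If $r=z$, then
$\{p,q\}=\{x,t\}$, where $x\eps s$ and $(x,z)$ is full. Then $s$ is the slot of $(x,t)$, which
is tied to $(x,z)$, so $s=s(x,z)$. In neither case is (R6) violated. \qed

We now extend the construction to algebras that need not be atomic. A \emph{skeleton} has all
the data of a diagram except contents, satisfies (R1)--(R6), and has all its tied pairs in
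$X\times S$ or in $\delta$. The types of skeletons are called \emph{shapes}. They depend on $I$
but not on $\Bb$. The type of a pair $(p,q)$ is determined by its shape $\sigma$ and its
\emph{weight}. The weight is the first of $c(p,q)$, $c(q,p)$, $c(p,p)$, $c(q,q)$ that is
defined, and it is $1$ if neither point is anchored. The possible weights are the atoms of a
Boolean algebra $\Bb_\sigma$. Depending only on $\sigma$, this is $\{0,1\}$, or it consists of
the elements of $\Bb$ below $1$, below $0'$, or below $\id$. This description of $\Bb_\sigma$
makes sense for all simple $\Bb$.

\begin{lem}\label{functor}
Fix $I$. For simple $\Bb$, let $G(\Bb)$ be the set of functions $f$ of finite range, defined
on shapes, with $f(\sigma)\in B_\sigma$. These sets carry algebras $\Gg(\Bb)$ such that
\begin{description}
\item[(i)] if $\Bb$ is atomic, then $\Gg(\Bb)$ is a subalgebra of the complex algebra of all
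types, where $f$ stands for the set of types whose shape $\sigma$ and weight $w$ satisfy
$w\le f(\sigma)$;
\item[(ii)] if $\Bb\in\V_n$, then $\Gg(\Bb)\in\V_n$.
\end{description}
\end{lem}

\pf Let $\Delta$ be a skeleton on points $p,q,r$, not necessarily distinct, and let
$\sigma_1,\sigma_2,\sigma$ be the shapes of $(p,q),(q,r),(p,r)$. We claim that there is a term
$\tau_\Delta$ with the following property for all simple atomic $\Bb$ and all
$b_i\in B_{\sigma_i}$. The atoms of $\Bb_\sigma$ below $\tau_\Delta(b_1,b_2)$ are exactly the
weights of $(p,r)$ in the diagrams with skeleton $\Delta$ in which $(p,q)$ and $(q,r)$ have
weights below $b_1$ and $b_2$.

If all three points are anchored, take the meet of $b_1\cp b_2$ with the unit of $\Bb_\sigma$.
Otherwise the contents sit on a tree. Its vertices are the at most two anchored points,
together with one leaf attached to $x$ for each pair $(x,y)\in\delta$, and tied pairs share an
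edge. By (R7) and (R8), the only constraint is that the atom on an edge has the atoms on its
ends as domain and range. Each side of $\Delta$ has its weight on an edge or a vertex, or has no
anchored point. Put $b_1$ and $b_2$ on their edges or vertices, taking converses and meets as
needed, and put the appropriate units elsewhere. Now prune the tree towards the position of
$(p,r)$. A leaf with label $v$, attached by an edge with label $b$, is removed by meeting the
label of its neighbour with $\dom(b\cp v)=\id\cdot b\cp v\cp1$. An edge that remains at the end
is restricted to the labels of its ends. A side without anchored points contributes a factor
$b_i\in\{0,1\}$ if it is $(p,q)$ or $(q,r)$. If it is $(p,r)$, we apply
$b\mapsto1\cp b\cp1$ at the end. This proves the claim.

Only finitely many terms arise. Each is built from constants by meet, composition and conversion,
with each variable occurring once, so each is completely additive. For any simple $\Bb$, define
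\[ (f\cp f')(\sigma)=\sum_\Delta\tau_\Delta\bigl(f(\sigma_1),f'(\sigma_2)\bigr), \]
where $\Delta$ runs over the skeletons in which $(p,r)$ has shape $\sigma$. All summands come from
one finite set, so $f\cp f'$ is defined and has finite range. The Boolean operations are pointwise.
The identity is the unit on the shapes of pairs $(p,p)$, and is $0$ elsewhere. Conversion reverses
shapes, and takes the converse of the value when both points are anchored. Then (i) holds.

Suprema in $\Gg(\Bb)$ are pointwise, so its operators are completely additive. The assignment
$\Gg$ preserves embeddings. It preserves density, because every nonzero function is above a nonzero
function supported by one shape. So (ii) follows from Lemmas \ref{transfer} and \ref{rep}. \qed

\noindent{\bf Proof of Theorem \ref{shift}.} (i) Let $I$ be the set of atoms of $\Bb$. By Lemma
\ref{functor}, $\Gg(\Bb)$ is in $\V_n$. Its atoms are the types, and it is simple. We find a
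subalgebra whose atoms are the non-exceptional types.

For $m<\omega$, let $e_m$ be the set of identity types of the sorts other than $Z_j$, $j\ge m$.
Consider only types with both points in these sorts. Call two of them \emph{$m$-equivalent} if they
are equal, or differ only in rank and both ranks are at least $m$, or differ only in level, both
levels are at least $m$, and neither type is active. We claim:
\begin{equation}\label{bisim}
\parbox{.85\textwidth}{If one type in a consistent triple is replaced by an $m$-equivalent one, then
consistency can be restored by replacing the others by $m$-equivalent ones.}
\end{equation}
This is clear when two of the three points coincide. The rules (R3) and (R4) are unaffected, since the
indices in them are less than $m$. The only other rule that depends on levels or ranks is (R7) in case
(T3). So consider points $x,t_0,t_1$ such that $(x,t_0)$ and $(x,t_1)$ are in $\delta$ and have
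different contents. We must keep the rank at least as large as one of the levels. Suppose that the
rank is changed. At least one of the two pairs is not active, and we lower its level to $m$ if it is
larger. Suppose that a level is changed. If the rank is at least $m$, we raise it to $\omega$. If the
rank is less than $m$, then the other level is at most the rank, and nothing needs to be done. This
proves \eqref{bisim}.

By \eqref{bisim}, the elements of $\Gg(\Bb)[e_m]$ that are unions of $m$-equivalence classes form a
subalgebra $\Aa_m$ of this corner. We have $A_m\subseteq A_{m+1}$, so
$\Dd=\bigcup_m\Aa_m^\sharp$ is a subalgebra of $\Gg(\Bb)$, and $\Dd\in\V_n$. A non-exceptional type is
alone in its class when $m$ is large, so it is an atom of $\Dd$. Suppose that an element of
$\Aa_m^\sharp$ contains an exceptional type. By Lemma \ref{corner}(i), it also contains the
$m$-equivalent type with $m$ in place of $\omega$, and that type is not exceptional. Hence $\Dd$ is
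atomic, and $\Dd^c$ is the complex algebra of the substructure of non-exceptional types.

Let $\gamma$ map each non-exceptional type to a reduced one by resetting its finite parameters to $0$.
Resetting turns a diagram without exceptional pairs into a diagram. Indeed, (R4) becomes trivial, and
a level that stays positive was $\omega$, so (R3) is preserved. Pairs that are tied by (T3) afterwards
are both active, so they have equal contents. Conversely, take a diagram on at most three points with
reduced types, and a $\gamma$-preimage of the type of one of its sides. If that side consists of two
distinct points of $Z$, give them the prescribed indices; no rule is affected. Otherwise the preimage
has at most one finite parameter $k$. Replace every parameter $0$ of the diagram by $k$. The result is
again a diagram, since the rules only compare parameters. Thus $\gamma$ is a surjective bounded morphism
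of atom structures, and taking inverse images embeds $\Ff(\Bb)$ into $\Dd^c$.

(ii) Fix an atom $a$ of $\Bb$, and identify $\Bb$ with $\Ff(\Bb)[u]$. We name some sets of reduced types,
where always $x\in X_a$. Let $\bp$ and $\bq$ consist of the types of pairs in $X_a\times U$ and in
$S\times U$, respectively, with content below $\id$. Let $\be$ consist of the types of pairs $x\eps s$ with
content $a$. Let $\bt_i$, $\bh_i$, $\bl_i$ consist of the types of active pairs $(x,t_i)$, of pairs
$t_i\hh s$, and of pairs $t_i\lk z$. Let $\bh$ and $\bo$ consist of the types of pairs $z\hh s$ and of full
pairs $(x,z)$. In $\Ff(\Bb)$ we have
\begin{gather}
\bp\conv\cp\bp=u=\bq\conv\cp\bq,\qquad \bp\cp a\le\be\cp\bq,\label{f1}\\
\be\le\bt_i\cp\bh_i,\qquad\bt_i\le\be\cp\bh_i\conv,\qquad
\bt_0\conv\cp\bt_1\le\bl_0\cp\bl_1\conv,\label{f2}\\
\bt_0\cp\bl_0\cdot\bt_1\cp\bl_1\le\bo,\qquad
\bh_i\conv\cp\bl_i\cdot\be\conv\cp\bo\le\bh\conv,\label{f3}\\
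\be\conv\cp\be\cdot\bh\conv\cp\bh\le\id,\qquad
\be\conv\cp\be\cdot\bh_i\conv\cp\bh_i\le\id.\label{f4}
\end{gather}
Here \eqref{f1} follows from (R8). For \eqref{f2}, the triangles asked for are diagrams; the last inequality
uses that the only reduced type from $T_0$ to $T_1$ has rank $0$. The inequalities \eqref{f3} come from (R3)
and from (R5), (R6), and \eqref{f4} comes from (R1), (R2).

We now work in $\Ee$, and show that
\begin{equation}\label{disj}
\mbox{disjoint elements below $a$ have disjoint domains.}
\end{equation}
Let $c_0,c_1\le a$ and $c_0\conv\cp c_1\ne0$. Put $e_i=\be\cdot\bp\cp c_i\cp\bq\conv$. By \eqref{f1} and
modularity, $\bp\cp c_i\le e_i\cp\bq$. Since $(\bp\cp c_0)\conv\cp\bp\cp c_1=c_0\conv\cp c_1$, we get
$e_0\conv\cp e_1\ne0$. Put $f_i=\bt_i\cdot e_i\cp\bh_i\conv$. By \eqref{f2} and modularity,
$e_i\le f_i\cp\bh_i$, and so $0\ne f_0\conv\cp f_1\le\bl_0\cp\bl_1\conv$. By rotation,
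$w=f_0\cp\bl_0\cdot f_1\cp\bl_1$ is nonzero. By \eqref{f3} we have $w\le\bo$, and hence
\[ w\le e_i\cp(\bh_i\conv\cp\bl_i\cdot e_i\conv\cp w)\le e_i\cp\bh\conv\qquad(i=0,1). \]
Rotating again, $e_0\conv\cp e_1\cdot\bh\conv\cp\bh\ne0$. So \eqref{f4} gives $e_0\cdot e_1\ne0$. As $\bp$ and
$\bq$ are functional, $e_0\cdot e_1\le\bp\cp(c_0\cdot c_1)\cp\bq\conv$. Thus $c_0\cdot c_1\ne0$, and
\eqref{disj} is proved.

Let $\Bb$ have $k$ atoms, and let $v_1,\dots,v_N\le u$ be nonzero and pairwise disjoint in $\Ee$. Since $\Ee$ is
simple, $\sum_a\dom(a\cp v_j)=u$ for each $j$. So an ultrafilter containing $u$ contains $\dom(a_j\cp v_j)$ for
some atom $a_j$ of $\Bb$. By \eqref{disj} the $a_j$ are distinct, and so $N\le k$. By \eqref{disj} again, each
atom of $\Bb$ has at most $k$ disjoint nonzero parts in $\Ee$. Hence $\Ee[u]$ is finite.

(iii) One direction is (i). If $\Ff(\Bb)\in\V_{n+1}$, take a simple $\Ee\supseteq\Ff(\Bb)$ with a dense
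$\Dd\in\V_n$, by \eqref{crit}. By (ii), each element of $\Ee[u]$ is a finite sum of atoms of $\Ee$, and so belongs
to $D$. Therefore $\Bb\subseteq\Ee[u]=\Dd[u]$, which is in $\V_n$ by Lemma \ref{corner}(ii). \qed

\section{Relation algebras from partial groups}\label{group-sec}

Call a term \emph{positive} if it is built from variables and $\id$ by meet, composition and conversion. Let $\Pos$
be the variety of those relation algebras that satisfy all equations between positive terms that are valid in
$\RRA$. Equations without complementation are preserved by completions \cite{monk}. So $\Pos$ is closed under
completions, and it contains every $\V_n$.

\begin{thm}\label{undec}
Assume that $\RRA\subseteq\K\subseteq\Pos$ and that $\K$ is closed under isomorphism. Then it is undecidable whether
a finite simple relation algebra belongs to $\K$.
\end{thm}

\pf By a \emph{partial group} we mean a finite set $\Gamma$ with an involution $g\mapsto g^{-1}$ and a partial product
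that has a neutral element $1$ and satisfies $gg^{-1}=1$. It is undecidable whether a partial group embeds into a group.
This follows from the unsolvability of the word problem, by a theorem of Evans \cite{evans}. From $\Gamma$ we compute a
finite algebra $\Aa(\Gamma)$ that is representable if $\Gamma$ embeds into a group, and is outside $\Pos$ otherwise. It
will be simple whenever it is a relation algebra. Since the axioms of $\RA$ can be tested, this proves the theorem.

The diagrams now have two sorts, $X$ and $T$. Each pair of $T$-points has a label
$L(t,t')\in\Gamma\cup\{\mathsf b,\mathsf w\}$. The label is $1$ exactly when $t=t'$, and reversing the pair inverts the
label, with $\mathsf b$ and $\mathsf w$ self-inverse. Each pair $(x,t)$ carries a set $\Lambda(x,t)\subseteq\Gamma$ that
either equals $\Gamma$ or omits $1$. Put $N(x)=\{t:1\in\Lambda(x,t)\}$. The rules are these.
\begin{description}
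\item[(a)] If $t'\in N(x)$ and $L(t,t')\in\Gamma$, then $L(t,t')\in\Lambda(x,t)$.
\item[(b)] If $t,t'\in N(x)$, then $L(t,t')\ne\mathsf w$.
\item[(c)] If the product $L(t,t')L(t',t'')$ is defined in $\Gamma$, then $L(t,t'')$ is this product or $\mathsf w$.
\end{description}
Let $\Aa(\Gamma)$ be the complex algebra of the types.

Assume first that $\Gamma$ is embedded in a group $H$. A \emph{copy} is a set of $T$-points identified with $H$ in such a
way that $L(v,v')$ is $v^{-1}v'$ when this lies in $\Gamma$, and is $\mathsf b$ otherwise. Call a nonempty diagram a
\emph{model} if every $N(x)$ is a union of copies, and
\begin{equation}\label{lam}
\Lambda(x,t)=\{L(t,t'):t'\in N(x)\}\cap\Gamma\qquad\mbox{for all }x,t.
\end{equation}
We prove (E). Suppose that $\{p,q\}=\{x,t\}$, and that in $\Delta$ we have $r\in N(x)$ and $L(t,r)\in\Gamma$. Then (a) and
\eqref{lam} give a suitable point in $M$. We exclude this case from now on, and add $r$ to $M$.

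For each pair $(x,t)$ of $\Delta$ that contains $r$, we choose a copy $C\subseteq N(x)$ and a point $t^*\in C$. If $t\in N(x)$
in $\Delta$, then $t^*=t$. Otherwise $t\notin C$, and we put $L(t,t^*g)=g$ for $g\in\Lambda(x,t)$. We call $C\cup\{t\}$ a
\emph{block}. The copies are chosen as follows. Suppose that $\Delta$ has a second $T$-point $t'$, that $L(t,t')\in\Gamma$, and
that one of $t,t'$ is in $N(x)$. If $r=t$, then $t'\in N(x)$; we take an old copy through $t'$, with $t^*L(t,t')=t'$. If $r=x$,
we take one copy and one block for both $t$ and $t'$, with $t^*L(t,t')=t'^*$. By (a), these choices agree with $\Delta$. In all
other cases each pair gets its own copy. Except in the case of an old copy, the points of the copies other than $p,q,r$ are
new; we call them \emph{auxiliary}. The sets $N(x)$ get no new members other than these copies. The remaining new pairs of
$T$-points are labelled $\mathsf b$ if they lie in a common $N(x)$, and $\mathsf w$ otherwise.

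Then (b) holds. The choice of copies makes \eqref{lam} true for the pairs of $M$ and of $\Delta$, and we use it as the definition
of $\Lambda$ on the other pairs. A violation of (c) is a triangle with two labels in $\Gamma$ and no label $\mathsf w$. There is
none within a block, because the labels other than $\mathsf w$ from $t$ to $C$ are those from $t^*$. This settles the case of an
old copy, in which $r$ has label $\mathsf w$ to all points outside the block.

In the other cases, suppose that the triangle contains an auxiliary point $v$, whose block was chosen for $x$. Labels in $\Gamma$
join $v$ only to points of its block, and labels other than $\mathsf w$ join it only to its block and to $N(x)$. So if the triangle
leaves the block, then a label in $\Gamma$ joins the point $t\in\Delta$ of the block to a point of $N(x)$ outside the block. That
point must be the second $T$-point of $\Delta$, which contradicts the choice of copies. Finally, suppose that the triangle has no
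auxiliary point and lies neither in $M$ nor in $\Delta$. Then $r$ has label $\mathsf b$ to an old point outside $\Delta$, so
$r\in N(x)$ for some $x\in\{p,q\}$. By the exclusion made above, $r$ has no label in $\Gamma$ to an old point. So the triangle has at
most one label in $\Gamma$. This proves (E), and $\Aa(\Gamma)$ is representable.

Assume now that $\Gamma$ embeds into no group and that $\Aa(\Gamma)$ is a relation algebra. Let $\be$ be the type of $(x,t)$ with
$t\in N(x)$, and regard each $g\in\Gamma$ as a type. By the rules,
\[ \be\le\be\cp g\conv,\qquad g\cp g'\cdot\be\conv\cp\be\le gg'\quad\mbox{whenever $gg'$ is defined.} \]
The monoid presented by the table of $\Gamma$, with $1$ equal to the empty word $\emptyset$, is a group. So two distinct
$g_0,g_1\in\Gamma$ are equal in it. Let $k$ bound the lengths of the words in a derivation of this equality.

Use $\be$ and the elements of $\Gamma$ also as variables. Let $W$ consist of a point $x$ and the words over $\Gamma$ of length at most
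$k$. In $W$, interpret $\be$ as the set of all pairs $(x,v)$, and $g$ as the set of all pairs $(v,vg)$, where $v$ is a word. Say that a
pair of words \emph{has value} $g$ if, in $W$, it belongs to some positive term whose value in $\Aa(\Gamma)$ is below $g$. The pair
$(v,v)$ has value $1$, by the term $\id\cdot\be\conv\cp\be$, and $(v,vg)$ has value $g$. Reversing a pair inverts its value. If $(v,v')$
and $(v',v'')$ have values $g$ and $g'$, by terms $\sigma$ and $\sigma'$, and $gg'$ is defined, then $(v,v'')$ has value $gg'$, by the
term $\sigma\cp\sigma'\cdot\be\conv\cp\be$.

It follows that having value $1$ is an equivalence relation $\approx$ on the words in $W$. As far as lengths permit, it is preserved by
appending a letter, and it satisfies $v1\approx v$, and $vgg'\approx vg''$ when $gg'=g''$ in $\Gamma$. Hence $g_0\approx g_1$, and
$(\emptyset,g_0)$ has both values $g_0$ and $g_1$. Taking a meet, we find a positive term $\sigma$ that contains $(\emptyset,g_0)$ in $W$
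and is $0$ in $\Aa(\Gamma)$.

Define $\tau_0=\be$ and $\tau_{j+1}=\be\cdot\prod_{g\in\Gamma}\tau_j\cp g\conv$. In any algebra of relations, a pair in $\tau_k$ is the image
of $(x,\emptyset)$ under a map from $W$ that preserves the relations named by the variables. Such maps preserve positive terms, so
$\tau_k\le\be\cp\sigma\conv$ is valid in $\RRA$. In $\Aa(\Gamma)$, its left side is $\be$ and its right side is $0$. Hence
$\Aa(\Gamma)\notin\Pos$. \qed

A finitely axiomatizable class has decidable membership for finite algebras. So Theorem \ref{undec} implies the theorem of \cite{hod20}
quoted in the introduction.

\section{Iterated completions}\label{compl-sec}

We now apply the previous sections to the chain $\RRA=\V_0\subseteq\V_1\subseteq\dots$. A variety is \emph{canonical} if it is closed under
canonical extensions. An atomic relation algebra is \emph{splittable} if replacing one of its atoms by several copies, as in \cite{amn}, gives
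a relation algebra.

\begin{thm}\label{main}
$\Var(\RRA^c)$ is not closed under completions. Moreover, the following {\rm(i)--(v)} hold for every $n<\omega$.
\begin{description}
\item[(i)] $\V_n\ne\V_{n+1}$, and $\V_n$ is not finitely axiomatizable over $\V_{n+1}$.
\item[(ii)] There are continuum many varieties between $\V_n$ and $\V_{n+1}$.
\item[(iii)] $\V_{n+1}=\Sub\V_n^c$. This variety is canonical, but has no Sahlqvist axiomatization.
\item[(iv)] It is undecidable whether a finite simple relation algebra is in $\V_n$.
\item[(v)] Some finite simple splittable relation algebra is not in $\V_n$.
\end{description}
\end{thm}

\pf We begin with (i), which contains the first assertion. For $j\ge6$, let $\Mm_j$ be a finite Monk algebra with $j$ colours. Its diversity
atoms are symmetric and are divided into $j$ colour classes, and a triple of them is consistent unless it is monochromatic. We have
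$\Mm_j\in\V_1$, since every finite Monk algebra with at least six colours embeds into the completion of a representable algebra \cite{maddux}.
Ramsey's theorem bounds the size of a square representation in terms of $j$. So we can take the colour classes so large that $\Mm_j\notin\V_0$.
Fix a nonprincipal ultrafilter on the indices $j$. The ultraproduct of the $\Mm_j$ has infinitely many colours. Hence any finite atomic network
over it can be extended by any required point, by giving the remaining new edges distinct unused colours. So the ultraproduct is representable;
this argument is standard, see \cite{hh02}.

Let $\Aa_j=\Ff^n(\Mm_j)$. By Theorem \ref{shift}(iii), these are finite simple algebras in $\V_{n+1}\setminus\V_n$. We show by induction on $n$
that their ultraproduct is in $\V_n$. Let $\Bb$ be an ultraproduct of finite simple algebras $\Bb_j$. It is simple and atomic. A reduced type is
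given by at most three atoms, namely its weight and the indices of its sorts $X_a$, and by one of finitely many further data. The relations among
reduced types are defined by first-order formulas that do not depend on the algebra. So the atom structure of $\Ff(\Bb)$ is the ultraproduct of
those of the $\Ff(\Bb_j)$. Therefore the ultraproduct of the $\Ff(\Bb_j)$ embeds into $\Ff(\Bb)$, and Theorem \ref{shift}(i) gives the induction
step. By \L o\'s's theorem, no sentence true in $\V_n$ fails in all the $\Aa_j$. This proves (i).

To prove (ii), note that no $\Aa_k$ embeds into the ultraproduct of the $\Aa_j$. As $\Aa_k$ is finite, the set of $j$ for which it embeds into
$\Aa_j$ is not in the ultrafilter. The sizes of the $\Aa_j$ tend to infinity. So we can choose, one element at a time, an infinite set $J$ of
indices such that none of the $\Aa_j$, $j\in J$, embeds into another. For $J'\subseteq J$, take the variety generated by $\V_n$ and the $\Aa_j$,
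$j\in J'$. A finite simple member of it embeds into an ultraproduct of simple generators, and hence into one of them. So for $k\in J$, this variety
contains $\Aa_k$ iff $k\in J'$.

The equality in (iii) is Theorem \ref{discr}. For canonicity we use the theorem of Gehrke, Harding and Venema \cite{ghv} that the canonical extension
of a monotone lattice expansion embeds into the completion of any sufficiently saturated elementary extension. Let $\Aa\subseteq\Ee$, where $\Ee$ has
a dense subalgebra $\Dd\in\V_n$. Take a sufficiently saturated elementary extension $(\Ee^*,\Dd^*)$ of $(\Ee,\Dd)$. Then $\Dd^*\in\V_n$ is dense in
$\Ee^*$. The canonical extension of $\Aa$ embeds into that of $\Ee$, and so into $(\Ee^*)^c=(\Dd^*)^c$. Sahlqvist equations are preserved by completions
of relation algebras \cite{gv}, so by (i) they cannot define $\V_{n+1}$.

Statement (iv) is a case of Theorem \ref{undec}.

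For (v), take $\Ff^{n+1}(\Mm_6)$, and let $d$ be the type of a pair of distinct points of $T_0$. No rule mentions two points of $T_0$. So every triple of
diversity atoms with matching domains and ranges that contains $d$ is consistent. Replace $d$ by any number of symmetric copies. Associativity asks for a
label between the apexes of two triangles that share a side. We may assume that neither apex is joined to that side by an identity atom. If both apexes
have sort $T_0$, then any copy of $d$ will do. Otherwise a label that worked before the splitting still works. \qed

For $n=1$, statement (v) is a negative answer to \cite[Problem 4.1]{an}.

The smallest instance of our construction already has strong properties. An \emph{$n$-dimensional relational basis} for an atomic relation algebra is a set
of atomic networks on $n$ nodes with the following two properties. Every atom labels an edge of one of them. If one of them has label below $b\cp c$ on
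$(i,j)$, and $k\ne i,j$, then one of them agrees with it off $k$ and has labels below $b$ on $(i,k)$ and below $c$ on $(k,j)$. The variety $\RA_n$ consists of
the subalgebras of atomic relation algebras that have such a basis \cite{hh02}. A \emph{weak representation} is an embedding into an algebra of relations that
need not preserve joins or complements.

\begin{thm}\label{five}
Let $\Bb$ be the two-element relation algebra. Then $\Ff(\Bb)$ embeds into the completion of an atomic representable algebra, but it is not in $\RA_5$ and is not
weakly representable. So no class between $\RRA$ and $\RA_5$ is closed under completions.
\end{thm}

\pf The first claim is Theorem \ref{shift}(i). We use \eqref{f2}--\eqref{f4}. Let $\beta$ be the type of a pair $s\al s'$. Then $\beta\le\be\conv\cp\be$ and
$\beta\cdot\id=0$.

In a weak representation, take $(s_0,s_1)$ in $\beta$, and $x$ with both $(x,s_i)$ in $\be$. By \eqref{f2} there are $t_0,t_1,z$ with $(x,t_i)$ in $\bt_i$,
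$(t_i,s_i)$ in $\bh_i$ and $(t_i,z)$ in $\bl_i$. By \eqref{f3}, both $(z,s_i)$ are in $\bh$. Then \eqref{f4} puts $(s_0,s_1)$ in $\id$, which is impossible.

Suppose that an atomic extension of $\Ff(\Bb)$ has a $5$-dimensional relational basis. We move through the basis, writing $ij$ for the current label of $(i,j)$.
Start with $01\le\beta$, and choose node $2$ with $20,21\le\be$. Choose node $3$ with $23\le\bt_1$ and $31\le\bh_1$. By \eqref{f4}, $30\not\le\bh_1$. Choose node $1$
anew, with $21\le\bt_0$ and $10\le\bh_0$. Choose node $4$ with $14\le\bl_0$ and $34\le\bl_1$. By \eqref{f3}, $24\le\bo$ and $40\le\bh$. Choose node $1$ anew once
more, with $21\le\be$ and $31\le\bh_1$. Then $41\le\bh$ by \eqref{f3}, so $01\le\id$ by \eqref{f4}. Hence $30\le\bh_1$, a contradiction. \qed

Maddux \cite{maddux} asked whether the completion of an atomic representable algebra can have a finitely generated subalgebra that is not weakly representable, and
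Theorem \ref{five} gives a finite one. Compare \cite{hm}, where it is shown that weak representability is not preserved by completions.

Our last theorem says that $\omega$ steps are not enough either. Let $\V_\omega$ be the variety generated by $\bigcup_n\V_n$.

\begin{thm}\label{omega}
$\V_\omega$ is not closed under completions.
\end{thm}

\pf Let $\Bb_0$ be the two-element relation algebra and $\Bb_{n+1}=\Ff(\Bb_n)$. By Theorems \ref{shift} and \ref{five}, $\Bb_n\in\V_n$ and $\Bb_{n+1}\notin\V_n$. Each
$\Bb_n$ is a corner of the next. Let $\Cc$ be the complex algebra of the union of their atom structures, and let $\Ee$ be the algebra of $\omega\times\omega$ matrices
over $\Cc$. It is a complete, atomic, simple relation algebra. The $k\times k$ matrices over $\Bb_k$ form a corner $\Ee_k$ of $\Ee$, and $\Ee_k\in\V_k$ by Lemma
\ref{transfer}. By Lemma \ref{corner}(i), $\bigcup_{k\ge1}\Ee_k^\sharp$ is in $\V_\omega$. It contains all atoms of $\Ee$, so $\Ee$ is its completion.

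We show that $\Ee\notin\V_\omega$. The simple members of $\V_\omega$ embed into ultraproducts of simple members of the $\V_n$. So it is enough to find an existential
sentence that holds in $\Ee$ but in no simple member of any $\V_n$.

Regard relations on $\omega$ as matrices with entries $0$ and $\id$. Let $o=\{(0,0)\}$, let $s$ be the successor function, and put $\nu_j=o\cp s^j$. We first note:
\begin{equation}\label{rec}
\parbox{.85\textwidth}{For each recursive $p:\omega\to\omega$, finitely many true equations in $o,s,p$ and further functions imply $\nu_j\cp p=\nu_{p(j)}$ for all $j$.}
\end{equation}
Take a register machine that computes $p$ in register $1$ and halts with the other registers empty. Identify the tuples of register contents with $\omega$, the zero tuple
with $0$. Let $i_m$ increment register $m$, and let $z_m$ empty it. Let $\iota$ send $j$ to $(j,0,\dots,0)$. For a state $q$, let $q$ also denote the function that gives the
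final content of register $1$ in a run from state $q$, or $0$ if the run diverges. Take the equations saying that the $i_m$ commute with each other, that $z_m$ commutes with
$i_{m'}$ for $m'\ne m$, and that $o\cp z_m=o$. Take $q=i_m\cp q'$ for an increment instruction, and take $i_m\cp q=q'$ and $z_m\cp q=z_m\cp q''$ for a decrement instruction with
zero test. For the initial state $q_0$ and the halting state $q_1$, take
\[ o\cp\iota=o,\quad s\cp\iota=\iota\cp i_1,\quad p=\iota\cp q_0,\quad o\cp q_1=o,\quad i_1\cp q_1=q_1\cp s. \]
Following the run on input $j$ with these equations proves \eqref{rec}.

List $\bigcup_nB_n$ effectively as $c_0,c_1,\dots$, where $c_0$ is the unit of $\Bb_0$. For $p:\omega\to\omega$, let $f_p$ be the diagonal matrix with entries $c_{p(j)}$. Let $f$ be
the diagonal matrix with entries $c_j$, and let $d$ be the one with all diagonal entries $1$. Then
\begin{equation}\label{mat}
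\begin{gathered}
o\le\id,\quad s\cp s\conv=\id,\quad s\conv\cp s\le\id,\quad d\conv=d,\quad d\cp s=s\cp d,\\
d\cp o=o\cp d=o\cp1\cp o,\quad f_p\le d,\quad f_p\cp p=p\cp f,\quad o\cp f\cp o\ne0.
\end{gathered}
\end{equation}
Choose recursive $p,q$ such that $(p(j),q(j))$ runs over all pairs. There are recursive $r_1,\dots,r_7$ with
\begin{equation}\label{tab}
\begin{gathered}
f_p+f_q=f_{r_1},\quad f_p\cdot f_q=f_{r_2},\quad f_p\cp f_q=f_{r_3},\quad f_p\conv=f_{r_4},\\
f_{r_5}=0,\quad f_{r_6}\le\id,\quad f_{r_7}=f_{r_6}\cp d\cp f_{r_6},
\end{gathered}
\end{equation}
where $c_{r_6(j)}$ and $c_{r_7(j)}$ are the identity and the unit of $\Bb_j$. Our sentence asserts that there are elements satisfying \eqref{tab}, together with \eqref{mat} and the
equations of \eqref{rec} for these nine functions.

Suppose that it holds in a simple relation algebra $\Ee'$. There, by \eqref{mat}, $\nu_j$ is functional, satisfies $\nu_j\cp\nu_j\conv=o$, and commutes with $d$. So for $b\le d$ we have
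$\nu_j\cp b=\pi_j(b)\cp\nu_j$, where $\pi_j(b)=\nu_j\cp b\cp\nu_j\conv$. Hence $\pi_j$ preserves $0$, joins, meets, composition and conversion on the elements below $d$, and
$\pi_j(d)=o\cp1\cp o$. For each of the nine functions $p$ we have
\[ \pi_j(f_p)\cp\nu_{p(j)}=\nu_j\cp f_p\cp p=\nu_j\cp p\cp f=\nu_{p(j)}\cp f, \]
and so $\pi_j(f_p)=\pi_{p(j)}(f)$. Now apply all the $\pi_j$ to \eqref{tab}. We find that $c_j\mapsto\pi_j(f)$ maps each $\Bb_n$ homomorphically into a corner of $\Ee'$. The map is nonzero
at $c_0$ and $\Bb_n$ is simple, so it is an embedding. If $\Ee'\in\V_n$, then Lemma \ref{corner}(ii) gives $\Bb_{n+1}\in\V_n$, which is false. \qed

Continue the chain through the ordinals, by $\V_{\xi+1}=\Var(\V_\xi^c)$ and by taking joins at limits. There are only countably many equations, so the chain stops at a countable ordinal. Its
last member is the least variety that contains $\RRA$ and is closed under completions. This variety lies inside $\Pos$, so its finite members form an undecidable class by Theorem \ref{undec}.
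Theorem \ref{omega} shows that the ordinal is greater than $\omega$, and we do not know its value.

\begin{prb}
What is the least ordinal $\xi$ with $\V_{\xi+1}=\V_\xi$? Is it the first non-recursive ordinal?
\end{prb}

\begin{thebibliography}{99}

\bibitem{ajn} H. Andr\'eka, B. J\'onsson and I. N\'emeti, Free algebras in discriminator varieties.
\emph{Algebra Universalis} 28 (1991), 401--447.

\bibitem{amn} H. Andr\'eka, R. D. Maddux and I. N\'emeti, Splitting in relation algebras.
\emph{Proc. Amer. Math. Soc.} 111 (1991), 1085--1093.

\bibitem{an} H. Andr\'eka and I. N\'emeti, Varieties generated by completions. arXiv:1810.04569 (2018).

\bibitem{ans} H. Andr\'eka, I. N\'emeti and T. Sayed Ahmed, Omitting types for finite variable fragments and
complete representations of algebras. \emph{J. Symbolic Logic} 73 (2008), 65--89.

\bibitem{evans} T. Evans, Embeddability and the word problem. \emph{J. London Math. Soc.} 28 (1953), 76--80.

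\bibitem{ghv} M. Gehrke, J. Harding and Y. Venema, MacNeille completions and canonical extensions.
\emph{Trans. Amer. Math. Soc.} 358 (2006), 573--590.

\bibitem{givant} S. Givant, \emph{Introduction to relation algebras}. Springer, 2017.

\bibitem{gv} S. Givant and Y. Venema, The preservation of Sahlqvist equations in completions of Boolean algebras
with operators. \emph{Algebra Universalis} 41 (1999), 47--84.

\bibitem{hh01} R. Hirsch and I. Hodkinson, Representability is not decidable for finite relation algebras.
\emph{Trans. Amer. Math. Soc.} 353 (2001), 1403--1425.

\bibitem{hh02} R. Hirsch and I. Hodkinson, \emph{Relation algebras by games}. North-Holland, 2002.

\bibitem{hj} R. Hirsch and M. Jackson, Undecidability of representability as binary relations.
\emph{J. Symbolic Logic} 77 (2012), 1211--1244.

\bibitem{hod97} I. Hodkinson, Atom structures of cylindric algebras and relation algebras.
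\emph{Ann. Pure Appl. Logic} 89 (1997), 117--148.

\bibitem{hod20} I. Hodkinson, Non-representable relation algebras from vector spaces.
\emph{Australasian J. Logic} 17, no.~2 (2020).

\bibitem{hm} I. Hodkinson and Sz. Mikul\'as, On canonicity and completions of weakly representable relation
algebras. \emph{J. Symbolic Logic} 77 (2012).

\bibitem{maddux} R. D. Maddux, Subcompletions of representable relation algebras.
\emph{Algebra Universalis} 79 (2018). Preprint version: arXiv:1411.1096.

\bibitem{monk} J. D. Monk, Completions of Boolean algebras with operators. \emph{Math. Nachr.} 46 (1970), 47--55.

\end{thebibliography}

\end{document}
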